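\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\v{{\bf v}}
\def\x{{\bf x}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Generic Unlabeled Global Rigidity in Unknown Dimension}
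\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we are handed the edge lengths, without labels, of a generic
globally rigid framework with $n\ge d+2$ points in $\RR^d$, where $d\ge 2$.
The known uniqueness theorems for this problem take $d$ as given. We show
that they need not. Among all frameworks with these lengths, generic or not,
of any size and in any dimension, the true one is the unique one whose
graph has the least generic rank.

We also treat graphs that are not globally rigid. For every graph, the
unlabeled lengths determine the rational span of the squared distances
between stress-linked pairs. For $d\le 3$, they determine the dimension
exactly when the graph is dependent. Finally, we answer a question of
Gortler, Theran and Thurston in the negative: a globally rigid graph that
fits the data with distinct points can be the wrong graph.
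\end{abstract}

\section{Introduction}

\begin{definition}
An \defn{ordered graph} is a simple graph with no isolated vertices whose
edges are indexed by $E=\{1,\dots,m\}$. A \defn{framework} $(G,\p)$ in
$\RR^d$ places each vertex $i$ of an ordered graph $G$ at a point
$\p_i\in\RR^d$. Its \defn{measurement} $m_G(\p)\in\RR^m$ is the list of
its squared edge lengths. It is \defn{generic} if the coordinates of $\p$
are algebraically independent over $\QQ$. The graph $G$ is
\defn{generically globally rigid} in $\RR^d$ if, for generic $\p$, every
$\q$ in $\RR^d$ with $m_G(\q)=m_G(\p)$ is congruent to $\p$.
\end{definition}

The list $\v=m_G(\p)$ does not say which edges meet, how many points there
are, or what space they live in. We ask:
\begin{center}
\textit{How much of $d$, $G$ and $\p$ can be recovered from $\v$ alone?}
\end{center}

With $d$ given, much is known. Boutin and Kemper~\cite{BK} showed that a
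generic configuration is determined by the list of all of its distances.
Gortler, Theran and Thurston~\cite{GTT} extended this to generically
globally rigid graphs with a known number of vertices. Garamv\"olgyi and
Jord\'an~\cite{GJ} for $d\le2$, and then Garamv\"olgyi, Gortler and
Jord\'an~\cite{GGJ} in general, showed that the number of vertices is not
needed if the competing framework is also generic.

\begin{theorem}[{\cite[Theorem 1.5]{GTT}, \cite[Theorem 3.6]{GGJ}}]
\label{thm:known}
Let $d\ge2$, let $G$ be generically globally rigid in $\RR^d$ with
$n\ge d+2$ vertices, and let $\p$ be generic in $\RR^d$. Let $(H,\q)$ be a
framework in the same space $\RR^d$ with $m_H(\q)=m_G(\p)$. If $H$ has $n$
vertices, or if $\q$ is generic, then after a vertex relabeling $H=G$ and
$\q$ is congruent to $\p$.
\end{theorem}

We will let the competitor live in any dimension. To compare frameworks
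across dimensions we count their parameters.

\begin{definition}
The \defn{generic rank} $r_d(G)$ is the maximum rank of the differential
of $m_G$ over configurations in $\RR^d$. The graph is \defn{independent}
in $\RR^d$ if $r_d(G)=m$, and \defn{dependent} otherwise.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $G$ be generically globally rigid in $\RR^d$ with
$n\ge d+2$ vertices, and let $\p$ be generic in $\RR^d$. Let $(H,\q)$ be
any framework, with any number of vertices and in any dimension $d'\ge1$,
such that $m_H(\q)=m_G(\p)$. Then
\[
r_{d'}(H)\ \ge\ dn-\binom{d+1}{2}.
\]
If equality holds, then $d'=d$, and after a vertex relabeling $H=G$ and
$\q$ is congruent to $\p$. Equality holds whenever $\q$ is generic.
\end{theorem}

\begin{remark}
The inequality is easy, and the content is in the case of equality. Taking
$d'=d$ gives both parts of Theorem~\ref{thm:known}, which we do not use.
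The threshold is sharp: replacing an edge of $G$ by an edge of the same
length on two new vertices gives a different graph with generic rank at
most one larger.
\end{remark}

Our method also applies when $G$ is not globally rigid.
Garamv\"olgyi~\cite{Gar} introduced the \emph{stress-linked} pairs of a
graph (Definition~\ref{def:linked} below). They include the edges, and he
showed that their distances are determined by the labeled edge lengths of
a generic framework. He conjectured that no other pair has this property.
Call a maximal set of pairwise stress-linked vertices a \defn{cluster}.

\begin{theorem}\label{thm:any}
Let $(G,\p)$ and $(H,\q)$ be any generic frameworks, in $\RR^d$ and
$\RR^{d'}$ respectively, with $d\ge2$ and $m_G(\p)=m_H(\q)$.
\begin{enumerate}
\item[(a)] If $d'\ge2$, then the squared distances of the stress-linked
pairs of $(G,\p)$ and those of $(H,\q)$ span the same $\QQ$-subspace of
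$\RR$.
\item[(b)] If $G$ has a cluster $C$ with $|C|\ge d+2$, then $d'=d$, and
$H$ has a cluster $C'$ of the same size such that the induced subgraphs
$G[C]$ and $H[C']$ have the same edge indices and the same cycles. If
$G[C]$ is $3$-connected, then after a vertex relabeling $H[C']=G[C]$ and
$\q|_{C'}$ is congruent to $\p|_C$.
\end{enumerate}
\end{theorem}

In dimensions up to three we can say exactly when the dimension is
determined.

\begin{theorem}\label{thm:low}
Let $(G,\p)$ be a generic framework in $\RR^d$, with $d\le3$. If $G$ is
dependent in $\RR^d$, then every generic framework with measurement
$m_G(\p)$ is $d$-dimensional. If $G$ is independent, then there are generic
frameworks with this measurement in every dimension.
\end{theorem}

Someone who has found a framework $(H,\q)$ that fits the data would like
to certify it with no knowledge of $G$. It is asked
in~\cite[Section 7.2]{GTT} whether it suffices that $H$ is generically
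globally rigid and that the points of $\q$ are distinct. It does not, and
no genericity condition on a bounded number of points at a time will help.

\begin{theorem}\label{thm:false}
For all $d,k\ge2$ there are ordered graphs $G$ and $H$, both generically
globally rigid in $\RR^d$, with $n\ge d+2$ and $n'>n$ vertices
respectively, that have the following property. For every generic $\p$ in
$\RR^d$ there is a $\q$ in $\RR^d$ with $m_H(\q)=m_G(\p)$, any $k$ points of
which form a generic configuration. For $d=2$ we can take $n'=n+1$.
\end{theorem}

Like~\cite{GTT}, we work with the measurement variety and its Gauss fibers,
whose relation to stresses goes back to~\cite{Con,GHT}, and we finish with
a theorem of Whitney. The route in between is different. The proof
in~\cite{GTT} lowers the dimension of both frameworks in step, which
requires them to start in the same dimension. We add edges instead. In
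Section~\ref{sec:add} we describe the span of the stress-linked squared
distances in terms of the variety alone. In Section~\ref{sec:cluster} we
compare Hessians of these functions to see that $d'$ divides $d$, and we
use projective transformations to see that the quotient is less than two.
Section~\ref{sec:low} treats $d\le3$, and Section~\ref{sec:bonus} proves
Theorem~\ref{thm:false}.

\section{Rigidity Background}

We now allow configurations in $\CC^d$, with
$\langle a,b\rangle=\sum_k a_kb_k$ and $|a|^2=\langle a,a\rangle$. A
property holds at a \defn{general} point if it holds on a non-empty Zariski
open set. The word ``near'' refers to the standard topology.

\subsection{Stresses}

Let $V$ be the vertex set of $G$ and let $U=\CC^V/\CC\one$. Up to
translation, a configuration is a tuple $\p=(\p^1,\dots,\p^d)\in U^d$ of
coordinate vectors. The dual space $U^*$ consists of the vectors in $\CC^V$
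whose entries sum to zero. For a pair $e=ij$, oriented arbitrarily, let
$b_e\in U^*$ be the functional $u\mapsto u_i-u_j$, and write
$\p_e=\p_i-\p_j$.

We identify a quadratic form $\Phi$ on $U$ with a symmetric $V\times V$
matrix whose rows sum to zero. The forms $b_{ij}^2$ are a basis for these,
and $\Phi=-\sum_{i<j}\Phi_{ij}b_{ij}^2$. The \defn{support} of $\Phi$ is the
set of pairs $ij$ with $\Phi_{ij}\ne0$. We put
\[
\Phi[\p]=\sum_{k=1}^d\Phi(\p^k,\p^k),
\qquad\text{so that}\qquad b_{ij}^2[\p]=|\p_i-\p_j|^2 .
\]
For $\omega\in\CC^m$ let $\Omega(\omega)=\sum_{e\in E}\omega_eb_e^2$. Then
$\Omega(\omega)[\p]=\omega\cdot m_G(\p)$.

\begin{definition}
A vector $\omega$ is a \defn{stress} of $(G,\p)$, with \defn{stress matrix}
$\Omega(\omega)$, if $\Omega(\omega)\p^k=0$ for all $k$. Equivalently,
$\omega$ annihilates the image of the differential of $m_G$ at $\p$. The
\defn{shared stress kernel} $K(\p)\subseteq U$ is the intersection of the
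kernels of all the stress matrices. It contains each $\p^k$.
\end{definition}

\begin{theorem}[\cite{AR,Hen,GHT}]\label{thm:back}
Let $G$ have $n\ge d+1$ vertices. Then $r_d(G)\le dn-\binom{d+1}2$, with
equality for the complete graph. If $G$ is generically globally rigid in
$\RR^d$ and $n\ge d+2$, then equality holds, $G$ is $(d+1)$-connected, and
$K(\p)$ is spanned by $\p^1,\dots,\p^d$ for generic $\p$.
\end{theorem}

The projective invariance of stresses is classical (see, e.g.,~\cite{CW}).
We need it in the following form.

\begin{lemma}\label{lem:proj}
Let $t_i=\tau_0+\langle\tau,\p_i\rangle$, where $\tau_0$ and all the $t_i$
are non-zero. Let $D=\diag(t)$, and let $\p/t$ be the configuration with
points $\p_i/t_i$. Then $\Omega\mapsto D\Omega D$ is a bijection from the
stress matrices of $(G,\p)$ to those of $(G,\p/t)$.
\end{lemma}
\begin{proof}
The stress matrices of $(G,\p)$ are the symmetric matrices that vanish on
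non-edges and annihilate the span of $\one,\p^1,\dots,\p^d$ in $\CC^V$.
The corresponding span for $\p/t$ is the image of this one under $D^{-1}$.
\end{proof}

\subsection{Stress-Linked Pairs}

For pairs, the next definition restates the one in~\cite{Gar}. We extend it
to all quadratic forms.

\begin{definition}\label{def:linked}
Fix $d$. A quadratic form $\Phi$ on $U$ is \defn{stress-linked at $\p$} if
there is an $\omega\in\CC^m$ such that
\[
K(\p)\subseteq\ker\bigl(\Phi-\Omega(\omega)\bigr).
\]
Let $\CL_G$ be the linear space of forms that are stress-linked at general
$\p$. A pair $ij$ is \defn{stress-linked} if $b_{ij}^2\in\CL_G$.
\end{definition}

\begin{lemma}\label{lem:gr}
If $G$ is generically globally rigid in $\RR^d$ with $n\ge d+2$ vertices,
then $V$ is a cluster. Any graph with a cluster of at least $d+2$ vertices
is dependent.
\end{lemma}
\begin{proof}
In the first case, Theorem~\ref{thm:back} shows that at general $\p$ the
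differential of $|\p_i-\p_j|^2$ is a combination of the differentials of
the squared edge lengths. So some $b_{ij}^2-\Omega(\omega)$ annihilates
all the $\p^k$, and these span $K(\p)$.

If a graph is independent, then $K(\p)=U$ for general $\p$, and only the
edges are stress-linked. An independent graph does not contain $K_{d+2}$.
\end{proof}

The extension to forms gives only linear combinations of pairs.

\begin{lemma}\label{lem:pairs}
Let $d\ge2$ and $\Phi\in\CL_G$. Then every pair in the support of $\Phi$ is
stress-linked.
\end{lemma}
\begin{proof}
Let $\p$ be general, and let $\hat K$ be the preimage of $K(\p)$ in
$\CC^V$. Consider the symmetric matrices that annihilate $\hat K$, and let
$N$ be the linear space obtained by keeping only their entries at
non-edges.

Take $(\tau_0,\tau)$ near $(1,0)$ in Lemma~\ref{lem:proj}. Then $\Phi$ is
stress-linked at $\p/t$, so some $\Phi-\Omega(\omega)$ annihilates
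$D^{-1}\hat K$. Hence $D^{-1}(\Phi-\Omega(\omega))D^{-1}$ annihilates
$\hat K$, and
\[
\Bigl(\frac{\Phi_{ij}}{t_it_j}\Bigr)_{ij\text{ a non-edge}}\in N .
\]
The rational functions $1/(t_it_j)$ of $(\tau_0,\tau)$ are linearly
independent. To see this, multiply a relation by $\prod_l t_l$, and
evaluate it at an affine function that vanishes at $\p_i$ and $\p_j$ but at
no other point. Such a function exists because $d\ge2$.

It follows that $N$ contains the unit vector of each non-edge $ij$ with
$\Phi_{ij}\neq0$. Since $\one\in\hat K$, the corresponding matrix has zero
row sums. It is therefore a non-zero multiple of some
$b_{ij}^2-\Omega(\omega)$, and $b_{ij}^2$ is stress-linked at $\p$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:any}(b) applies to some graphs that have no globally rigid
subgraph on $d+2$ or more vertices. Let $d\ge3$, glue two copies of
$K_{d+2}$ along $K_j$ with $2\le j\le d$, and delete one shared edge. No
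subgraph is $(d+1)$-connected. If $\beta_1,\beta_2\in U^*$ are the affine
dependencies of the two copies, then some $\beta_1^2-c\beta_2^2$ with
$c\ne0$ is a stress matrix. So $\beta_1^2$ annihilates $K(\p)$, and the
deleted pair is stress-linked. Each copy thus lies in a cluster.
\end{remark}

\section{Measurement Variety}

Here we state three propositions about measurement varieties and deduce
Theorems~\ref{thm:main}, \ref{thm:any} and~\ref{thm:low} from them.

\begin{definition}
The \defn{measurement variety} $M_{d,G}\subseteq\CC^m$ is the Zariski
closure of $m_G(U^d)$. It is an irreducible cone of dimension $r_d(G)$,
defined over $\QQ$.
\end{definition}

The first step is the same as in~\cite{GTT}.

\begin{lemma}\label{lem:contain}
Let $\p$ be generic in $\CC^d$, let $\q$ be in $\CC^{d'}$, and suppose that
$m_G(\p)=m_H(\q)$. Then $r_d(G)\le r_{d'}(H)$, with equality if and only if
$M_{d,G}=M_{d',H}$. Equality holds if $\q$ is generic.
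\end{lemma}
\begin{proof}
The rational equations of $M_{d',H}$ vanish at $m_G(\p)$, and so on all of
$M_{d,G}$. Thus $M_{d,G}\subseteq M_{d',H}$, and both are irreducible. For
generic $\q$ the reverse inclusion holds too.
\end{proof}

\begin{definition}\label{def:match}
Generic frameworks $(G,\p_0)$ in $\CC^d$ and $(H,\q_0)$ in $\CC^{d'}$ are
\defn{matched} if $d,d'\ge2$ and they have the same measurement $\x_0$. We
then write $X=M_{d,G}=M_{d',H}$. Configurations $\p$ near $\p_0$ and $\q$
near $\q_0$ are \defn{partners} if $m_G(\p)=m_H(\q)$. The space $\CL_H$ is
always taken in dimension $d'$.
\end{definition}

By Lemma~\ref{lem:generic}, $X$ is smooth at $\x_0$, and $m_G$ and $m_H$ are
submersions to $X$ at $\p_0$ and $\q_0$. So every $\p$ near $\p_0$ has a
partner, and so does every $\q$ near $\q_0$. The stresses of either one
form the annihilator of the tangent space $T_\x X$ at their common
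measurement $\x$.

\begin{proposition}\label{prop:lambda}
For matched frameworks there is a linear isomorphism
$\lambda:\CL_G\to\CL_H$, defined over $\QQ$, such that
$\Phi[\p]=(\lambda\Phi)[\q]$ for all $\Phi\in\CL_G$ and all partners
$\p,\q$. For each $e\in E$, it takes the form $b_e^2$ of $G$ to the form
$b_e^2$ of $H$.
\end{proposition}

\begin{proposition}\label{prop:cluster}
For matched frameworks, let $C$ be a cluster of $G$ with $|C|\ge d+2$. Then
$d'=d$, and $H$ has a cluster $C'$ of the same size such that $G[C]$ and
$H[C']$ have the same edge indices and the same cycles. If $G[C]$ is
$3$-connected, then after a vertex relabeling $H[C']=G[C]$ and
$\lambda(b_{ij}^2)=b_{ij}^2$ for all $i,j\in C$.
\end{proposition}

\begin{proposition}\label{prop:low}
Let $1\le d\le3$ and $d'>d$. If $M_{d,G}=M_{d',H}$, then this variety is
all of $\CC^m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
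Theorem~\ref{thm:back} and Lemma~\ref{lem:contain} give the inequality and
the last sentence. Suppose that equality holds, so that
$M_{d,G}=M_{d',H}$. By Lemma~\ref{lem:gr} this variety is not $\CC^m$, so
Proposition~\ref{prop:low}, with the graphs exchanged, excludes $d'=1$.

By Lemma~\ref{lem:generic} there is a generic complex $\q_0$ with
$m_H(\q_0)=m_G(\p)$. Now $V$ is a cluster and $G$ is $3$-connected, so
Proposition~\ref{prop:cluster} gives $d'=d$ and, after relabeling,
$H[C']=G$. This subgraph has all $m$ edges, so it is $H$. Global rigidity
then makes $\q$ congruent to $\p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
By Lemma~\ref{lem:pairs}, the stress-linked pairs give bases of $\CL_G$ and
$\CL_H$. So (a) follows from Proposition~\ref{prop:lambda}. In (b), the case
$d'=1$ is excluded as above, and Proposition~\ref{prop:cluster} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
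The first claim follows from Lemma~\ref{lem:contain} and
Proposition~\ref{prop:low}, with the graphs exchanged if $d'<d$. If $G$ is
independent, then its edge lengths are algebraically independent. In any
dimension, lay out a path with these lengths, choosing its first point and
its edge directions generically over the field that the lengths generate.
This framework is generic.
\end{proof}

\section{Adding the Missing Edges}\label{sec:add}

The goal of this section is Proposition~\ref{prop:lambda}. We describe
$\CL_G$ as a space of functions on $X$, in a way that mentions neither $G$
nor $d$. A Gauss fiber is a set of points of $X$ with a common tangent
space, and our functions will be those that agree to first order with a
linear function along each Gauss fiber.

\begin{definition}
A holomorphic function germ $\varphi$ on $X$ at $\x_0$ is
\defn{Gauss-linear} if the following holds in some neighborhood of $\x_0$.
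For each $\x$ there is an $\omega\in\CC^m$ such that
\[
\varphi(\x')=\omega\cdot\x'
\quad\text{and}\quad
d\varphi_{\x'}=\omega|_{T_{\x'}X}
\qquad\text{whenever } T_{\x'}X=T_\x X .
\]
\end{definition}

Since $X$ is a cone, $\x'\in T_{\x'}X$. So if one $\omega$ works for $\x$,
then so does every $\omega$ that extends $d\varphi_\x$.

\begin{lemma}\label{lem:to}
For each $\Phi\in\CL_G$ there is a Gauss-linear $\varphi$ with
$\varphi(m_G(\p))=\Phi[\p]$ for $\p$ near $\p_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pairs}, $\CL_G$ is spanned by rational forms. As $\p_0$ is
generic, $\Phi$ is then stress-linked at every $\p$ near $\p_0$. Fix such a
$\p$ and take $\omega$ as in Definition~\ref{def:linked}. At each
$\p'\in K(\p)^d$, the functions $\Phi[\cdot]$ and $\omega\cdot m_G(\cdot)$
have the same value and the same differential.

Taking $\p'=\p$ shows that $\Phi[\cdot]$ is locally constant on the fibers
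of the submersion $m_G$, so it descends to a germ $\varphi$. If the tangent
spaces at $m_G(\p')$ and $m_G(\p)$ agree, then $\p'$ and $\p$ have the same
stresses, so $\p'\in K(\p)^d$. Thus $\varphi$ is Gauss-linear.
\end{proof}

The converse is the main step.

\begin{lemma}\label{lem:from}
For each Gauss-linear $\varphi$ there is a $\Phi\in\CL_G$ with
$\varphi(m_G(\p))=\Phi[\p]$ for $\p$ near $\p_0$.
\end{lemma}
\begin{proof}
Choose a vector $\omega(\x)$ that extends $d\varphi_\x$ and depends
holomorphically on $\x$. Put $\Omega_\p=\Omega(\omega(m_G(\p)))$ and
$\psi=\varphi\circ m_G$. Let $\p$ and $\p'$ be near $\p_0$, with
$\p'\in K(\p)^d$. Every stress of $\p$ is a stress of $\p'$, and the two
stress spaces have the same dimension. So the two tangent spaces agree, and
\begin{equation}\label{eq:two}
\psi(\p')=\Omega_\p[\p'],\qquad
d\psi_{\p'}(u)=2\sum_k\Omega_\p(\p'^k,u^k).
\end{equation}

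Fix a $d\times d$ matrix $A$ near the identity. The configuration $A\p$,
with points $A\p_i$, lies in $K(\p)^d$. Differentiate the identity
$\psi(A\p)=\Omega_\p[A\p]$ with respect to $\p$ in any direction, and write
$\dot\Omega$ for the derivative of $\Omega_\p$. By the second equation
in~\eqref{eq:two}, what remains is
\[
0=\dot\Omega[A\p]=\sum_{k,l}(A^TA)_{kl}\,\dot\Omega(\p^k,\p^l).
\]
The matrices $A^TA$ fill an open set of symmetric matrices. Writing $P$ for
the span of $\p^1,\dots,\p^d$, we conclude that
\begin{equation}\label{eq:dot}
\dot\Omega\text{ vanishes on }P\times P .
\end{equation}

By~\eqref{eq:dot}, the function $\Omega_\p(\p^1,\p^1)$ does not depend on
$\p^2,\dots,\p^d$. Call it $z(\p^1)$. If we move $\p^1$ slightly within $P$,
then $P$ does not change, and by~\eqref{eq:dot} neither does the restriction
of $\Omega_\p$ to $P$. Hence
\begin{equation}\label{eq:z}
z(u)=\Omega_\p(u,u)\qquad\text{for all $u\in P$ near $\p^1$.}
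\end{equation}
In particular, the third derivative of $z$ at $\p^1$ vanishes in the
direction $\p^2$. (Here we use $d\ge2$.) Since $\p^1$ and $\p^2$ range
independently over open subsets of $U$, the function $z$ is a polynomial of
degree at most two. Let $\Phi$ be its quadratic part. By~\eqref{eq:z},
$\Phi$ and $\Omega_\p$ agree on $P$, so
$\psi(\p)=\Omega_\p[\p]=\Phi[\p]$.

The second equation in~\eqref{eq:two} now says that
$(\Phi-\Omega_\p)\p'^k=0$ for all $\p'$ in an open subset of $K(\p)^d$. So
$\Phi$ is stress-linked at every $\p$ near $\p_0$. This is a constructible
condition on $\p$, and therefore $\Phi\in\CL_G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lambda}]
The two lemmas identify $\CL_G$ with the space of Gauss-linear germs. They
apply equally to $H$, and $\lambda$ is the composite identification. For
both graphs, $b_e^2$ corresponds to the $e$th coordinate function.

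To see that $\lambda$ is defined over $\QQ$, let $\Phi\in\CL_G$ be rational.
An automorphism of $\CC$ that fixes $\x_0$ takes $\p_0$ to a generic $\p'$
with the same measurement, and hence with the same stresses. So
$\p'\in K(\p_0)^d$, and $\Phi[\p']=\omega\cdot\x_0=\Phi[\p_0]$, with
$\omega$ as in Definition~\ref{def:linked}. Thus $\Phi[\p_0]$ is fixed by
all such automorphisms, and equals $\rho(\x_0)$ for some rational function
$\rho$ over $\QQ$. By genericity, $\Phi[\cdot]=\rho\circ m_G$ identically.
Then $(\lambda\Phi)[\cdot]=\rho\circ m_H$, so $\lambda\Phi$ is rational.
\end{proof}

\section{Getting to $d'=d$}\label{sec:cluster}

We now prove Proposition~\ref{prop:cluster}. The dimension enters through
the following lemma.

\begin{lemma}\label{lem:hess}
Let $\p$ and $\q$ be partners, and let $\Phi\in\CL_G$ annihilate every
$\p^k$. Then $\lambda\Phi$ annihilates every $\q^l$, and
\[
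d\cdot\rank\Phi=d'\cdot\rank\lambda\Phi .
\]
\end{lemma}
\begin{proof}
The function $\Phi[\cdot]$ has a critical point at $\p$, and its Hessian has
rank $d\cdot\rank\Phi$. This function and $(\lambda\Phi)[\cdot]$ are
pullbacks of one function on $X$ under submersions. Such a pullback is
critical exactly above the critical points, and its Hessian there has the
same rank.
\end{proof}

For a set $C$ of vertices, let $Y_C\subseteq U^*$ consist of the vectors
that vanish outside $C$. Then $\Sym^2Y_C$ is the space of forms supported
on pairs in $C$. It is spanned by the squares $\beta^2$ with $\beta\in Y_C$.

\begin{lemma}\label{lem:s}
Let $C$ be a cluster of $G$ with $|C|\ge d+2$. Then $d'=d$. Moreover, there
is a set $C'$ of pairwise stress-linked vertices of $H$ such that $\lambda$
takes the square of each element of $Y_C$ to the square of an element of
$Y_{C'}$.
\end{lemma}

The idea is to count the vertices of $H$ that are involved in
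$\lambda(\Sym^2Y_C)$. Projective transformations bound this number from
above, and the number of degrees of freedom of $C$ bounds it from below.

\begin{proof}
Let $r=\dim Y_C=|C|-1\ge d+1$. Let $H'$ be the graph whose edges are the
pairs that lie in the support of some $\lambda(\beta^2)$ with
$\beta\in Y_C$. By Lemma~\ref{lem:pairs} these pairs are stress-linked in
$H$. Let $C'$ be the set of their endpoints, and let $c$ be the number of
connected components of $H'$.

Since $r>d$, some non-zero element of $Y_C$ annihilates all the $\p_0^k$.
Every $\beta\in Y_C$ near this element annihilates all the coordinate
vectors of some $\p$ near $\p_0$. Fix a general such $\beta$. Then $\beta$
has no zero entry on $C$, and the support of $\Psi=\lambda(\beta^2)$ is the
whole edge set of $H'$. By Lemma~\ref{lem:hess},
\[
s:=\rank\Psi=d/d'
\]
is a positive integer.

\emph{Upper bound.} View $\Psi$ as a $C'\times C'$ matrix. For $t$ in its
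kernel, which has dimension $|C'|-s$, put
\[
\Theta_t=\diag(t)\Psi+\Psi\diag(t).
\]
This is the infinitesimal form of the map in Lemma~\ref{lem:proj}. The
matrix $\Theta_t$ has zero row sums and entries $(t_i+t_j)\Psi_{ij}$, so it
lies in $\CL_H$. If $\Theta_t=0$, then $t_i=-t_j$ on every edge of $H'$.
Hence the $\Theta_t$ form a space of dimension at least $|C'|-s-c$.

Let $\p$ be near $\p_0$ with all $\p^k\in\ker\beta$, and let $\q$ be a
partner. By Lemma~\ref{lem:hess}, $\Psi\q^l=0$ for all $l$. So
$\Theta_t[\q]=0$, and then $(\lambda^{-1}\Theta_t)[\p]=0$. These $\p$ fill
an open subset of $(\ker\beta)^d$. So the form $\lambda^{-1}\Theta_t$
vanishes on $\ker\beta$, and it is a product $\beta\gamma$ with
$\gamma\in U^*$.

Suppose that $\gamma_j\ne0$ for some $j\notin C$. Then $ij$ is in the
support of $\beta\gamma$ for every $i\in C$. By Lemma~\ref{lem:pairs}, this
contradicts the maximality of $C$. So $\gamma\in Y_C$, and we obtain
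\begin{equation}\label{eq:upper}
|C'|-s-c\le r .
\end{equation}

\emph{Lower bound.} The map that lists all squared distances within $C$ has
rank $dr-\binom d2$ at $\p_0$. It descends to $X$, and its pullback under
$m_H$ has the same rank at $\q_0$. The entries of this pullback are linear
combinations of squared edge lengths of $H'$. Each component of $H'$ can be
translated and, since $d'\ge2$, rotated. Therefore
\begin{equation}\label{eq:lower}
dr-\binom d2\le r_{d'}(H')<d'(|C'|-c).
\end{equation}

Divide~\eqref{eq:lower} by $d'$ and use~\eqref{eq:upper}. This gives
$sr-s(d-1)/2<r+s$, and so
\[
(s-1)r<\frac{s(d+1)}2\le\frac{sr}2 .
\]
Thus $s=1$ and $d'=d$. The form $\lambda(\beta^2)$ has rank one for an open
set of $\beta$, so it is a square for all $\beta\in Y_C$. Finally, $\Psi$
has rank one and no zero row on $C'$, so $H'$ is complete.
\end{proof}

The last ingredient is Whitney's theorem.

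\begin{theorem}[\cite{Whi}]\label{thm:whit}
Suppose that two ordered graphs have the same cycles, as sets of edge
indices, and that one of them is $3$-connected. Then they are equal after a
vertex relabeling.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Take $C'$ from Lemma~\ref{lem:s} and enlarge it to a cluster. Then
$\lambda(\Sym^2Y_C)\subseteq\Sym^2Y_{C'}$, so $|C'|\ge|C|$. The same lemma,
applied to $\lambda^{-1}$, gives a pairwise stress-linked set $C''$ in $G$
with
\[
\Sym^2Y_C\subseteq\lambda^{-1}(\Sym^2Y_{C'})\subseteq\Sym^2Y_{C''}.
\]
By maximality $C''=C$. So $\lambda(\Sym^2Y_C)=\Sym^2Y_{C'}$ and $|C'|=|C|$.
By Lemma~\ref{lem:ver} there is an isomorphism $A:Y_C\to Y_{C'}$ with
$\lambda(\beta^2)=(A\beta)^2$.

An edge $e$ lies in $G[C]$ exactly when $b_e^2\in\Sym^2Y_C$. So $G[C]$ and
$H[C']$ have the same edge indices, and $A$ takes each $b_e$ of $G[C]$ to
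the $b_e$ of $H[C']$, up to sign. Cycles are the minimal dependent sets of
these vectors, so the cycles agree.

Suppose that $G[C]$ is $3$-connected. Its vectors $b_e$ span $Y_C$, so their
images span $Y_{C'}$, and $H[C']$ has no isolated vertices. By
Theorem~\ref{thm:whit} we may relabel so that $H[C']=G[C]$. Now
$Ab_e=\pm b_e$. The sign is constant along each cycle, since the vectors of
a cycle satisfy only one linear relation. Any two edges lie on a common
cycle, so $A=\pm I$ and $\lambda$ is the identity on $\Sym^2Y_C$.
\end{proof}

\section{$d\le3$}\label{sec:low}

This section proves Proposition~\ref{prop:low}, and does not depend on the
previous two. Without a cluster to work with, we look at the edges around
one vertex of $G$ of small degree. The Hessian of the variety in these
coordinates nearly determines their lengths. Along the affine images of a
framework of $H$, this Hessian stays bounded while the lengths go to
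infinity.

Suppose, for a contradiction, that $X=M_{d,G}=M_{d',H}\ne\CC^m$, with
$d\le3$ and $d'>d$. The closure of a coordinate projection of a measurement
variety is the measurement variety of a subgraph. So we may pass to a
minimal dependent set of edges. Then $X$ is a hypersurface, and its
irreducible equation $f$, which we take over $\QQ$, involves every variable.
Hence the stress $\nabla f$ has no zero entry at a general point of $X$.

Any $d$ edge vectors at a vertex of a generic framework are linearly
independent, so $G$ has minimum degree at least $d+1$. If $G$ has $n$
vertices, then $m\le dn-\binom{d+1}2+1$. It follows that $G$ has a vertex
whose set $F$ of incident edges satisfies
\[
|F|=d+1,\qquad\text{or}\qquad d=3\text{ and }|F|=5 .
\]
In both cases $|F|\le d'+1$.

\subsection{The Hessian at a Vertex}

At a general $\x\in X$, put $\omega=\nabla f(\x)$, and let $h$ be $-2$ times
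the Hessian of $f$, restricted to $T=\omega^\perp$. Let
$R_\p u=(\langle\p_e,u_e\rangle)_{e\in E}$, so that
$m_G(\p+\varepsilon u)=m_G(\p)+2\varepsilon R_\p u+\varepsilon^2m_G(u)$.
Suppose that $m_G(\p)=\x$. The second-order term of the identity
$f(m_G(\p+\varepsilon u))=0$ gives, after polarization,
\begin{equation}\label{eq:h}
h(R_\p u,R_\p w)=\sum_{e\in E}\omega_e\langle u_e,w_e\rangle .
\end{equation}
The same holds for $H$, and it remains true if $\omega$ and $h$ are scaled
by a common factor.

Let $T_F\subseteq\CC^F$ be the space of vectors in $T$ that vanish outside
$F$. It has dimension $|F|-1$. Put $\sigma=\sum_{e\in F}\omega_e$. Let $B$
be the $F\times d$ matrix whose rows $B_e$ are the edge vectors of $(G,\p)$
at our vertex, all pointing toward it. Applying~\eqref{eq:h} to motions of
this one vertex, we find that
\begin{equation}\label{eq:B}
\text{the columns of $B$ lie in $T_F$},\qquad
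B^ThB=\sigma I_d,\qquad |B_e|^2=\x_e .
\end{equation}
The existence of such a $B$ at general $\x$ is all that we will use about
$G$.

Now fix a generic $\q$ for $H$ and fix $\omega=\nabla f(m_H(\q))$. For a
general $d'\times d'$ matrix $A$, put $g=(A^TA)^{-1}$. We have
$R_{A\q}(A^{-T}u)=R_\q u$, so the tangent space at $\x=m_H(A\q)$ is still
$\omega^\perp$. We scale the gradient and Hessian at $\x$ so that the
gradient is $\omega$. Then~\eqref{eq:h} gives
\begin{equation}\label{eq:g}
\x_e=\q_e^Tg^{-1}\q_e,\qquad
h(R_\q u,R_\q w)=\sum_{e\in E}\omega_e\,u_e^Tg\,w_e .
\end{equation}
So the restriction $h_g$ of $h$ to $T_F$ is \emph{linear} in $g$, and we
extend it by linearity to all symmetric $g$. On the other hand, each $\x_e$
has a pole along the hypersurface $\det g=0$, which is irreducible of
degree $d'$. At a general point $g_0$ of this hypersurface we have
$\adj g_0=\nu\nu^T$, where $\nu$ spans the kernel of $g_0$, and
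\begin{equation}\label{eq:pole}
(\det g)\,\x_e\to\langle\nu,\q_e\rangle^2\ne0
\qquad\text{as }g\to g_0 .
\end{equation}
When $h_g$ is non-degenerate, we view its inverse
$h_g^{-1}\in\Sym^2T_F$ as an $F\times F$ matrix.

\begin{lemma}\label{lem:norel}
The numbers $\omega_e$, $e\in F$, are linearly independent over $\QQ$. In
particular, $\sigma\ne0$.
\end{lemma}
\begin{proof}
By genericity, a rational relation $\sum_Fc_e\omega_e=0$ would hold for the
stress of every configuration near $\q$. By Lemma~\ref{lem:proj}, we would
have $\sum_{ij\in F}c_{ij}\omega_{ij}t_it_j=0$ for all affine functions $t$
of $\q$ near $1$, and hence for all affine functions. Here $ij$ denotes the
endpoints in $H$. Fix $e\in F$. Each of the other edges of $F$ has an
endpoint outside $e$, and there are at most $d'$ of these edges. Choose $t$
to vanish at these endpoints but not at the ends of $e$. This gives $c_e=0$.
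\end{proof}

\begin{lemma}\label{lem:small}
We cannot have $|F|=d+1$.
\end{lemma}
\begin{proof}
In this case $\dim T_F=d$. By~\eqref{eq:B}, $h_g$ is non-degenerate for
general $g$, and $BB^T=\sigma h_g^{-1}$. So $\x_e=\sigma(h_g^{-1})_{ee}$.
The denominator $\det h_g$ has degree $d<d'$, so this function has no pole
along $\det g=0$. This contradicts~\eqref{eq:pole}.
\end{proof}

\subsection{Degree Five}

We are left with $d=3$, $|F|=5$ and $d'\ge4$. Now $\dim T_F=4$, and
by~\eqref{eq:B} the rank of $h_g$ at general $g$ is three or four.

\begin{lemma}\label{lem:four}
The general rank of $h_g$ is not four.
\end{lemma}
\begin{proof}
Suppose that it is. For general $g$, choose $\gamma\in T_F$ that is
$h_g$-orthogonal to the columns of $B$ and has $h_g(\gamma,\gamma)=\sigma$.
Then $BB^T+\gamma\gamma^T=\sigma h_g^{-1}$, so
\begin{equation}\label{eq:gamma}
\gamma_e^2=\sigma(h_g^{-1})_{ee}-\x_e,\qquad
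\sum_{e\in F}\omega_e\gamma_e=0,\qquad
h_g(\gamma,\gamma)=\sigma .
\end{equation}

We first claim that $\det g$ divides $\det h_g$. If not, then $h_g^{-1}$
stays bounded as $g\to g_0$, and~\eqref{eq:pole} and~\eqref{eq:gamma} give
$\sum_F\pm\omega_e\langle\nu,\q_e\rangle=0$. One choice of signs works for a
Zariski dense set of $\nu$. After reorienting edges of $H$, we get
\begin{equation}\label{eq:eq}
\sum_{e\in F}\omega_e\q_e=0 .
\end{equation}
Let $\beta=\sum_F\omega_eb_e$, formed in $H$. It is non-zero by
Lemma~\ref{lem:norel}, and it annihilates every $\q^l$. The map
$b_e\mapsto\q_e$, from the span of the $b_e$ with $e\in F$ to $\CC^{d'}$,
has maximal rank because $\q$ is generic. It is not injective, so $d'=4$
and these $\q_e$ span $\CC^4$. Hence
$\iota(a)=(\langle a,\q_e\rangle)_{e\in F}$ defines an isomorphism from
$\CC^4$ to $T_F$.

With $\omega=\nabla f(m_H(\q))$, equation~\eqref{eq:eq} is a rational
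polynomial equation in the generic $\q$, so it is an identity. Pair it with
$a$ and differentiate it in a direction $u$. At $g=I$ this gives
$h(R_\q u,\iota(a))=\sum_la_l\beta(u^l)$. Write $\iota(a)=R_\q w$, and let
$\Omega$ be the stress matrix of $\omega$ on $H$. Comparing
with~\eqref{eq:h}, we get $\Omega w^l=a_l\beta$ for all $l$. So
$\beta=\Omega y$ for some $y$, and $w^l-a_ly\in\ker\Omega$.
Now~\eqref{eq:g} gives
\[
h_g(\iota(a),\iota(a))=\sum_{k,l}g_{kl}\,\Omega(w^k,w^l)
=\Omega(y,y)\,a^Tga .
\]
So $\det g$ divides $\det h_g$ after all, and the claim holds.

Since $\det h_g$ has degree four, $d'=4$ and $\det h_g$ is a non-zero
constant times $\det g$. By Lemma~\ref{lem:frob}, there is a basis of $T_F$
in which $h_g=g$. So each $\gamma_e^2$ is a linear form in $Q=g^{-1}$.
Group the non-zero ones into classes of proportional forms, with
representatives $\ell_1,\dots,\ell_j$. On a small open set of $Q$, one
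choice of square roots satisfies~\eqref{eq:gamma} throughout, and
\[
\gamma=\sum_{i=1}^j\sqrt{\ell_i(Q)}\;c_i
\]
with non-zero constant vectors $c_i\in\CC^F$. Here $j\ge1$ because
$\sigma\ne0$.

The products of distinct $\sqrt{\ell_i}$ are linearly independent over the
field of rational functions of $Q$. The second equation
in~\eqref{eq:gamma} thus gives $c_i\in T_F$. If $j\ge2$, the third gives
$c_1^Tgc_2=0$ for all $g$, which is impossible. So $j=1$, and the third
equation reads
\[
\ell_1(\adj g)\cdot c_1^Tgc_1=\sigma\det g .
\]
This contradicts the irreducibility of $\det g$.
\end{proof}

\begin{lemma}\label{lem:three}
The general rank of $h_g$ is not three.
\end{lemma}
\begin{proof}
Suppose that it is. Then $\adj h_g$ is a symmetric rank one matrix of cubic
forms in $g$. By unique factorization it is a polynomial multiple of
$\kappa\kappa^T$, for a homogeneous polynomial vector $\kappa(g)\in T_F$
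that spans the kernel of $h_g$ at general $g$. The degree of $\kappa$ is
zero or one. Since $d'>3$, the form $h_{g_0}$ still has rank three, and no
non-zero entry of $\kappa$ vanishes at $g_0$.

For $g$ near $g_0$, choose a bounded matrix $B^0(g)$, with columns in $T_F$,
such that $(B^0)^Th_gB^0=\sigma I_3$. Modulo $\kappa$, the matrices $B$ and
$B^0$ differ by a complex orthogonal factor on the right. Such a factor
does not affect~\eqref{eq:B}, so we may take $B=B^0+\kappa a^T$ with
$a\in\CC^3$. Then
\[
\x_e=|B^0_e|^2+2\kappa_e\langle B^0_e,a\rangle+\kappa_e^2|a|^2 .
\]
Each $\x_e$ is unbounded near $g_0$, so no $\kappa_e$ is identically zero.
Multiply by $\omega_e/\kappa_e$ and sum over $F$. The terms with $a$ drop
out, because $\kappa$ and the columns of $B^0$ lie in $T_F$. So
$\sum_F\omega_e\x_e/\kappa_e$ is bounded near $g_0$, and
by~\eqref{eq:pole},
\begin{equation}\label{eq:frac}
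\sum_{e\in F}\frac{\omega_e\langle\nu,\q_e\rangle^2}{\kappa_e(g_0)}=0 .
\end{equation}

For general $\nu$, this is an identity of rational functions on the linear
space $S_\nu=\{g:g\nu=0\}$. Entries of $\kappa$ that are not proportional
remain so on $S_\nu$. Indeed, for symmetric $M$, the form $\tr(Mg)$ vanishes
on $S_\nu$ only if $\nu$ is a linear factor of the quadratic form $M$, and
the members of a pencil have at most a one-parameter family of linear
factors up to scale.

Reciprocals of pairwise non-proportional linear forms are linearly
independent. So the terms of~\eqref{eq:frac} in each class of proportional
$\kappa_e$ sum to zero on their own. (If $\kappa$ is constant, there is just
one class.) This gives a non-trivial linear relation, with constant
coefficients, among the quadratic forms $\langle\nu,\q_e\rangle^2$ in $\nu$.

There is no such relation. If the five vectors $b_e$ of $H$ span a space of
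dimension at most $d'$, then $b_e\mapsto\q_e$ is injective on it, and the
$b_e^2$ are independent. Otherwise $d'=4$ and the $\q_e$ are five generic
vectors in $\CC^4$, whose squares are independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Lemmas~\ref{lem:small}, \ref{lem:four} and~\ref{lem:three} exclude every
case.
\end{proof}

\section{False Certificates}\label{sec:bonus}

We turn to Theorem~\ref{thm:false}, beginning with a small example. Let
$\p_1,\dots,\p_6$ be generic in the plane, with indices modulo $6$. Let $G$
be the octahedron, which joins $i$ to $i\pm1$ and $i\pm2$. Put
\[
\q_i=(-1)^i(\p_{i+1}-\p_i).
\]
Then $|\q_i|^2=|\p_{i+1}-\p_i|^2$ and
$|\q_i-\q_{i+1}|^2=|\p_{i+2}-\p_i|^2$. So the wheel with rim
$\q_1,\dots,\q_6$ and hub at the origin has the same twelve edge lengths as
$(G,\p)$, on seven distinct points. As graphs, these two have binary cycle
spaces that are nested with codimension one. Such pairs were classified by
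Shih~\cite{Shih}.

To generalize the example we use two sufficient conditions for global
rigidity.

\begin{theorem}[\cite{Vil}; \cite{Con,JJ}]\label{thm:suff}
Every $d(d+1)$-connected graph is generically globally rigid in $\RR^d$. A
$3$-connected graph that is generically rigid in $\RR^2$ after the deletion
of any one edge is generically globally rigid in $\RR^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $\Gamma$ be a bipartite graph of girth greater than $\max(k,4)$. Let
$G$ join the pairs of vertices at distance one or two in $\Gamma$. Let $H$
be the line graph of $\Gamma$, together with a hub $o$ that is joined to
every other vertex. Write each edge of $\Gamma$ as $ab$, with $a$ in the
first part. Given a generic $\p$, choose $z\in\RR^d$ generic over the
coordinates of $\p$, and put
\[
\q_o=z,\qquad \q_{ab}=z+\p_a-\p_b .
\]

The edge of $H$ from $o$ to $ab$ has the same length as the edge $ab$ of
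$G$. Any other edge of $H$ is a path of length two in $\Gamma$, and its
length is the distance in $\p$ between the ends of that path. Since
$\Gamma$ has no cycles of length three or four, this is a bijection between
the edges of $H$ and those of $G$. With the edges ordered to match,
$m_H(\q)=m_G(\p)$. Any $k$ edges of $\Gamma$ form a forest, so their edge
vectors have algebraically independent coordinates. Hence any $k$ points of
$\q$ form a generic configuration.

It remains to choose $\Gamma$. There are graphs with arbitrarily large girth
and average degree (Erd\H{o}s), every graph has a bipartite subgraph with at
least half of its edges, and average degree at least $4j$ forces a
$j$-connected subgraph (Mader); see~\cite{Die}. So we can take $\Gamma$ to
be $d(d+1)$-connected. Then $G$ and the line graph of $\Gamma$ are
$d(d+1)$-connected, and hence so is $H$. By Theorem~\ref{thm:suff}, both
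$G$ and $H$ are generically globally rigid. Since $\Gamma$ has more edges
than vertices, $n'>n$.

For $d=2$ we can instead let $\Gamma$ be a long even cycle on $n$ vertices.
Then $H$ is a wheel on $n+1$ vertices and $G$ is the square of the cycle.
Both are $3$-connected. In both, any given edge is avoided by a spanning
subgraph that is built from one edge by adding vertices of degree two, and
such a subgraph is rigid. So Theorem~\ref{thm:suff} applies again.
\end{proof}

\section{Remaining Issues}

\subsection{Dependent Graphs}

We have shown that a dependent graph reveals its dimension if $d\le3$, or
if it has a cluster with at least $d+2$ vertices. We have not settled the
other cases.

\begin{question}
Does Proposition~\ref{prop:low} hold for all $d$?
\end{question}

For larger $d$, counting only guarantees a vertex of degree at most $2d-1$.
The vector $\gamma$ in~\eqref{eq:gamma} then becomes a matrix, and our
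argument no longer applies.

\subsection{Individual Distances}

Theorem~\ref{thm:any}(a) recovers the span of the stress-linked squared
distances. Part (b) recovers the distances themselves, but only within
large clusters that induce $3$-connected subgraphs.

\begin{question}
Does $\lambda$ always take the form $b_{ij}^2$ of a stress-linked pair of
$G$ to that of a stress-linked pair of $H$?
\end{question}

We also do not characterize the graphs that are determined by their
measurement variety. For $d=3$ these include $K_{5,5}$, which is not
generically globally rigid~\cite{BG}.

\appendix
\section{Algebraic Geometry Background}

A point of an irreducible variety defined over $\QQ$ is \defn{generic} if
it lies on no proper subvariety defined over $\QQ$. The following facts are
standard; see, e.g., the appendices of~\cite{GTT,Gar}.

\begin{lemma}\label{lem:generic}
A constructible subset of $\CC^N$ with non-empty interior in the standard
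topology contains a non-empty Zariski open set. A constructible subset
defined over $\QQ$ is dense exactly when it contains a generic point, and
then it contains a neighborhood of every generic point.

Let $X$ be the closure of the image of a polynomial map on $\CC^N$ that is
defined over $\QQ$. Then generic points of $\CC^N$ map to generic, and hence
smooth, points of $X$, and the map is a submersion to $X$ at such points.
Every generic point of $X$ has a generic preimage.
\end{lemma}

We also use the irreducibility of the determinant of a symmetric matrix of
indeterminates, and two classical facts about linear maps of symmetric
matrices. The second goes back to Frobenius.

\begin{lemma}\label{lem:ver}
Let $\lambda:\Sym^2Y\to\Sym^2Y'$ be a linear isomorphism that takes squares
to squares. Then there is an isomorphism $A:Y\to Y'$ with
$\lambda(\beta^2)=(A\beta)^2$ for all $\beta$.
\end{lemma}
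\begin{proof}
The map $\lambda$ takes one Veronese variety into another of the same
dimension, and hence onto it. It induces an isomorphism from the projective
space of $Y$ to that of $Y'$, and any such isomorphism is linear. So we may
assume that $Y'=Y$ and that every non-zero square is an eigenvector. The
squares form an irreducible spanning set, so they lie in one eigenspace and
$\lambda$ is a scalar.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $L$ be a linear map from the symmetric $j\times j$ matrices to
themselves, with $\det L(g)=c\det g$ for a constant $c\neq0$. Then
$L(g)=A^TgA$ for some invertible $A$.
\end{lemma}
\begin{proof}
The rank of $g_1$ is the degree in $s$ of $\det(g+sg_1)$, for general $g$.
This shows first that $L$ is injective, and then that it preserves rank.
Now apply Lemma~\ref{lem:ver}.
\end{proof}

\end{document}
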